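\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\ee}{\varepsilon}
\newcommand{\nn}{\mathbb{N}}
\newcommand{\MM}{\mathfrak{M}}
\newcommand{\Sc}{\mathcal{S}}

\begin{document}

\title{Short proofs for the $\xi,\zeta$-Dunford-Pettis property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short, self-contained proofs of two theorems of Causey on the $\xi,\zeta$-Dunford-Pettis property. The first states that the classes $\MM_{\xi,\zeta}$, $0<\xi,\zeta\leqslant\omega_1$, are distinct closed operator ideals, none of which is injective, surjective, or symmetric. We separate them by the inclusions of the Schreier spaces into $\ell_2$, which avoids the structure theory of those spaces. The second characterizes the hereditary property in terms of $\ell_1^\xi$ and $c_0^\zeta$-spreading models. We prove it from a random choice of subsequence and a single application of the Ramsey theorem, in place of the theorems of Elton and of Argyros and Gasparis.
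\end{abstract}

\maketitle

\section{Introduction}

A Banach space $X$ has the \textbf{Dunford-Pettis property} if $x_n^*(x_n)\to0$ whenever $(x_n)\subset X$ and $(x_n^*)\subset X^*$ are weakly null. The classical examples are the spaces $L_1(\mu)$ \cite{DP} and $C(K)$ \cite{Gr}. Argyros, Mercourakis, and Tsarpalias \cite{AMT} graded the weakly null sequences by ordinals, and Causey \cite{C} used their hierarchy to grade the Dunford-Pettis property.

For $0<\xi,\zeta\leqslant\omega_1$, an operator $A:X\to Y$ belongs to $\MM_{\xi,\zeta}$ if $y_n^*(Ax_n)\to0$ whenever $(x_n)\subset X$ is $\xi$-weakly null and $(y_n^*)\subset Y^*$ is $\zeta$-weakly null. These notions are recalled in Section 2. We write $X\in\textsf{M}_{\xi,\zeta}$ if $I_X\in\MM_{\xi,\zeta}$, and call $X$ \emph{hereditarily} $\textsf{M}_{\xi,\zeta}$ if all its closed subspaces lie in $\textsf{M}_{\xi,\zeta}$. Scalars may be real or complex.

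We reprove, for all values of the parameters, the two main results of \cite{C} about these classes. The first is \cite[Theorem 1.1]{C}.

\begin{theorem}\label{A}
The classes $\MM_{\xi,\zeta}$, $0<\xi,\zeta\leqslant\omega_1$, are pairwise distinct closed operator ideals. None of them is injective, surjective, or symmetric.
\end{theorem}

The difficulty lies in distinctness. In \cite{C}, the ideals are separated by inclusions between Schreier and Baernstein spaces. That argument needs two transfinite inductions comparing $\Sc_{\gamma+\delta}$ with $\Sc_\gamma$ and $\Sc_\delta$, domination estimates for block sequences, a classification of the weakly null sequences in these spaces, and a transfer to the bidual \cite[2.2, 2.13, 2.14, 2.16, 2.17]{C}. We map the Schreier space $X_\xi$ into $\ell_2$ instead, and the inequality $\|x\|_{\ell_2}^2\leqslant4\|x\|_\xi\|x\|_\infty$ replaces all of these steps.

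This inclusion is not new. Gonz\'alez and Guti\'errez \cite[Proposition 8 and Section 2]{GG} showed that $X_1\to\ell_2$ sends uniformly weakly null sequences to norm null ones, and inequalities of the above form are due to Jameson (see \cite{LS}). Our observation is that this operator and its adjoint separate the ideals at every ordinal. For the last sentence of Theorem \ref{A}, we use the same classical examples as \cite{C}.

The second result is the characterization announced in the abstract of \cite{C} (Theorem 1.4(i) and Proposition 4.1 there).

\begin{theorem}\label{B}
Fix $0<\xi,\zeta\leqslant\omega_1$. For a Banach space $X$, the following are equivalent.
\begin{enumerate}[(i)]
\item $X$ is hereditarily $\textsf{\emph{M}}_{\xi,\zeta}$.
\item Every seminormalized, $\xi$-weakly null sequence in $X$ has a subsequence which is a $c_0^\zeta$-spreading model.
\item Every seminormalized, weakly null sequence in $X$ has a subsequence which is either an $\ell_1^\xi$-spreading model or a $c_0^\zeta$-spreading model.
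\end{enumerate}
\end{theorem}

The case $\xi=\zeta=\omega_1$ goes back to Elton \cite{E} and Cembranos \cite{Ce}, and the case $\xi=\omega_1$ to Argyros and Gasparis \cite[Corollary 3.11]{AG}. For the hard implication, \cite{C} quotes \cite[Theorem 3.9]{AG} when $\zeta<\omega_1$, and Elton's theorem when $\zeta=\omega_1$. We prove what is needed from both in one argument, Theorem \ref{dich}, which uses no transfinite induction, repeated averages, or near unconditionality.

Its basis is the selection Lemma \ref{free}. The statement of that lemma is essentially a weak form of a theorem of Lopez-Abad and Todorcevic on maps from barriers into weakly compact subsets of $c_0$ (\cite{LT1}; see \cite[Section 2]{LT2}). Related selection results appear in \cite[Section 3]{AG}, \cite[Section 3]{CN}, and \cite[Section 2]{DOSZ}, where the Ramsey theorem is applied at every stage of an infinite recursion. Our proof replaces the recursion by an independent random choice. We have not seen this proof elsewhere.

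A short argument for $\zeta=\omega_1$ through Rosenthal's $\ell_1$ theorem is given in \cite[Proposition 6 and Remark 7]{GG}. As we read it, that argument needs an $\ell_1$ estimate for a subsequence of the coordinate functionals to survive restriction to the span of the corresponding vectors, and this is not automatic. Lemma \ref{free} is what controls that restriction here.

Apart from textbook facts and elementary properties of the Schreier families, we quote only the Ramsey theorem for closed sets. Theorem \ref{A} uses Lemma \ref{pair} and Section 2.3. Theorem \ref{B} uses Sections 2.1 and 2.2. We do not treat the other results of \cite{C}, such as those on the classes $\mathfrak{G}_{\xi,\zeta}$.

\section{Combinatorics}

\subsection{Schreier families and thin families}

Subsets of $\nn$ are listed in increasing order. The set of infinite subsets of $M$ is denoted by $[M]$ and carries the Cantor topology. We write $E<F$ if every member of $E$ is less than every member of $F$, and interpret $n<F$ and $n\leqslant F$ similarly. A set $(n_i)_{i=1}^r$ is a \emph{spread} of $(m_i)_{i=1}^r$ if $n_i\geqslant m_i$ for all $i$.

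We use the Schreier families \cite{AA} with the conventions of \cite{C}. The family $\Sc_0$ consists of the sets with at most one element. The non-empty members of $\Sc_{\xi+1}$ are the unions $E_1\cup\dots\cup E_n$ of non-empty members of $\Sc_\xi$ with $n\leqslant E_1<\dots<E_n$. For a countable limit ordinal $\xi$, one fixes $\xi_n\uparrow\xi$ such that the families $\Sc_{\xi_n+1}$ increase, and $E\in\Sc_\xi$ means that $n\leqslant E\in\Sc_{\xi_n+1}$ for some $n$. We also let $\Sc_{\omega_1}$ be the family of all finite sets. The following facts are standard.
\begin{enumerate}[(a)]
\item Each $\Sc_\xi$ contains $\varnothing$ and is closed under subsets and spreads.
\item If $\xi\geqslant1$, then $\Sc_\xi\supset\Sc_1=\{E:|E|\leqslant E\}$.
\item If $\beta\leqslant\xi$, there exists $k$ such that $k\leqslant E\in\Sc_\beta$ implies $E\in\Sc_\xi$.
\end{enumerate}

The Ramsey theorem \cite{GP} will be used in the following form: if $\mathcal{V}\subset[\nn]$ is closed, there exists $L\in[\nn]$ such that either $[L]\subset\mathcal{V}$ or $[L]\cap\mathcal{V}=\varnothing$.

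A family of finite sets is \emph{thin} if no member is a proper initial segment of another. Thus any set has at most one initial segment in a given thin family.

\begin{lemma}\label{free}
Let $(x_n)\subset X$ be weakly null, let $\mathcal{G}$ be a thin family, and let $f_G\in B_{X^*}$ for each $G\in\mathcal{G}$. Then there exists $L\in[\nn]$ such that
\[\sum_{n\in L\setminus G}|f_G(x_n)|\leqslant1\qquad\text{whenever }G\in\mathcal{G}\text{ and }G\subset L.\]
\end{lemma}

\begin{proof}
For $M=(m_i)\in[\nn]$ and $i\in\nn$, consider the $2^{i-1}$ sets
\begin{equation}\label{tests}
E\cup\{m_{i+1},m_{i+2},\dots\},\qquad E\subset\{m_1,\dots,m_{i-1}\}.
\end{equation}
Say that $M$ is \emph{good at} $i$ if $|f_G(x_{m_i})|\leqslant2^{-i}$ for every $G\in\mathcal{G}$ which is an initial segment of one of these sets. Let $\mathcal{V}$ consist of those $M$ which are good at every $i$. Any failure is witnessed by a finite initial segment of $M$, so $\mathcal{V}$ is closed.

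We claim that every $N\in[\nn]$ has a subset in $\mathcal{V}$. The functions $f\mapsto|f(x_n)|$ on $(B_{X^*},w^*)$ are continuous, uniformly bounded, and pointwise null. By dominated convergence, they are weakly null in $C(B_{X^*})$. Mazur's lemma therefore gives probability measures $\mu_1,\mu_2,\dots$ with successive finite supports in $N$ such that
\[\sum_m\mu_i(m)|f(x_m)|\leqslant8^{-i}\qquad\text{for all }f\in B_{X^*}.\]
Choose $m_1,m_2,\dots$ independently, $m_i$ with law $\mu_i$. Fix $i$ and condition on $(m_j)_{j\neq i}$. This determines the sets \eqref{tests}, and by thinness they have at most $2^{i-1}$ initial segments $G\in\mathcal{G}$ in total. For each such $G$, Markov's inequality shows that $|f_G(x_{m_i})|>2^{-i}$ with probability at most $4^{-i}$. Hence $(m_i)$ fails to lie in $\mathcal{V}$ with probability at most $\sum_i2^{i-1}4^{-i}=1/2$, which proves the claim.

By the claim and the Ramsey theorem, there exists $L=(l_i)$ with $[L]\subset\mathcal{V}$. Suppose that $G\in\mathcal{G}$, $G\subset L$, and $l_i\notin G$. Let
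\[M=\{l_1,\dots,l_i\}\cup G\cup\{l\in L:l>\max(G\cup\{l_i\})\}.\]
Then $m_i=l_i$, and $G$ is an initial segment of the set \eqref{tests} with $E=G\cap\{l_1,\dots,l_{i-1}\}$. Since $M\in\mathcal{V}$, we obtain $|f_G(x_{l_i})|\leqslant2^{-i}$. Summing over $i$ finishes the proof.
\end{proof}

\subsection{$\ell_1^\xi$ and $c_0^\xi$-spreading models}

Let $0<\xi\leqslant\omega_1$. A bounded sequence $(x_n)$ is an $\ell_1^\xi$-\emph{spreading model} if, for some $\delta>0$,
\[\Bigl\|\sum_{n\in F}a_nx_n\Bigr\|\geqslant\delta\sum_{n\in F}|a_n|\]
for all non-empty $F\in\Sc_\xi$ and all scalars $a_n$. It is a $c_0^\xi$-\emph{spreading model} if instead, for some $C$,
\[C^{-1}\max_{n\in F}|a_n|\leqslant\Bigl\|\sum_{n\in F}a_nx_n\Bigr\|\leqslant C\max_{n\in F}|a_n|.\]
By (a), both properties pass to subsequences. A sequence is $\xi$-\emph{weakly null} if it is weakly null and none of its subsequences is an $\ell_1^\xi$-spreading model. As in \cite{C}, the $\omega_1$-weakly null sequences are thus the weakly null ones, and a $c_0^{\omega_1}$-spreading model is a sequence equivalent to the $c_0$ basis.

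Operators preserve $\xi$-weak nullity, since a lower $\ell_1$ estimate for the images gives one for the original vectors. By (a) and (c), a $\beta$-weakly null sequence is $\xi$-weakly null for all $\xi\geqslant\beta$.

The next lemma is the usual duality argument, as in \cite[Proposition 4.1]{C}.

\begin{lemma}\label{pair}
Fix $0<\zeta\leqslant\omega_1$. If $(y_n)\subset Y$ is a $c_0^\zeta$-spreading model and $(y_n^*)\subset Y^*$ is $\zeta$-weakly null, then $y_n^*(y_n)\to0$.
\end{lemma}

\begin{proof}
Let $C$ be the constant of $(y_n)$. For $y^*\in Y^*$ and $F\in\Sc_1$, we have $\sum_{n\in F}|y^*(y_n)|\leqslant C\|y^*\|$. Every infinite set contains arbitrarily large members of $\Sc_1$, so $(y_n)$ is weakly null.

Suppose the conclusion fails. Since both sequences are weakly null, we may pass to a subsequence for which $|y_n^*(y_n)|\geqslant\ee>0$ and $|y_n^*(y_m)|\leqslant\ee2^{-\max\{m,n\}-1}$ for $m\neq n$. Given $F\in\Sc_\zeta$ and scalars $a_n$, choose unimodular $\theta_n$ with $\theta_na_ny_n^*(y_n)\geqslant0$. Then
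\[C\Bigl\|\sum_{n\in F}a_ny_n^*\Bigr\|\geqslant\Bigl|\sum_{n,m\in F}a_n\theta_my_n^*(y_m)\Bigr|\geqslant\frac{\ee}{2}\sum_{n\in F}|a_n|.\]
Thus $(y_n^*)$ is an $\ell_1^\zeta$-spreading model, a contradiction.
\end{proof}

We now prove the dichotomy which \cite{C} takes from \cite{E} and \cite{AG}.

\begin{theorem}\label{dich}
Fix $0<\zeta\leqslant\omega_1$. Let $(x_n)$ be a seminormalized, weakly null sequence, no subsequence of which is a $c_0^\zeta$-spreading model. Then it has a basic subsequence $(x_n)_{n\in L}$ whose coordinate functionals are $\zeta$-weakly null in $[x_n:n\in L]^*$.
\end{theorem}

\begin{proof}
By the Bessaga-Pe\l czy\'nski selection principle, we may assume that $(x_n)$ is a basis of $X$, with coordinate functionals $x_n^*$. Fix $b$ such that $\|x_n\|,\|x_n^*\|\leqslant b$ for all $n$.

Call a set $G=\{k\}\cup F$ \emph{large} if $k<F\in\Sc_\zeta$ and $\|\sum_{n\in F}x_n\|\geqslant k$. Every $N\in[\nn]$ contains a large set with minimum $k=\min N$. Indeed, otherwise write $N\setminus\{k\}=(n_i)$. By (a), $\|\sum_{i\in E}x_{n_i}\|<k$ for all $E\in\Sc_\zeta$. Since $\Sc_\zeta$ is closed under subsets, convexity gives
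\[b^{-1}\max_{i\in E}|a_i|\leqslant\Bigl\|\sum_{i\in E}a_ix_{n_i}\Bigr\|\leqslant4k\max_{i\in E}|a_i|\qquad(\varnothing\neq E\in\Sc_\zeta),\]
contrary to the hypothesis.

Let $\mathcal{G}$ consist of the large sets having no large proper initial segment. This family is thin, and every $N\in[\nn]$ contains a member of $\mathcal{G}$ with minimum $\min N$. For $G=\{k\}\cup F\in\mathcal{G}$, choose $f_G\in B_{X^*}$ with $f_G(\sum_{n\in F}x_n)\geqslant k$. Let $L$ be given by Lemma \ref{free}, and put $Y=[x_n:n\in L]$ and $y_n^*=x_n^*|_Y$.

Given any $N\in[L]$, choose $G=\{k\}\cup F\in\mathcal{G}$ with $G\subset N$ and $k=\min N$. Put $H=F\setminus\{\min F\}$ and $c_n=f_G(x_n)$. By the choice of $L$, we have $\sum_{n\in L\setminus H}|c_n|\leqslant1+2b$. Hence $\sum_{n\in L}c_ny_n^*$ converges absolutely, and its sum is $f_G|_Y$. Therefore
\begin{equation}\label{key}
\Bigl\|\sum_{n\in H}c_ny_n^*\Bigr\|\leqslant C:=1+b(1+2b),\qquad\text{while}\qquad\Bigl|\sum_{n\in H}c_n\Bigr|\geqslant\min N-b.
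\end{equation}
We apply this to two choices of $N$.

Suppose that $(y_n^*)_{n\in L}$ is not weakly null. Then some $z\in Y^{**}$ satisfies $z(y_n^*)\to1$ along a subsequence. So there are sets $N\in[L]$, with $\min N$ arbitrarily large, such that $\sum_{n\in N}|z(y_n^*)-1|\leqslant1$. Since $|c_n|\leqslant b$, \eqref{key} gives the contradiction
\[\min N-b\leqslant\Bigl|z\Bigl(\sum_{n\in H}c_ny_n^*\Bigr)\Bigr|+b\leqslant C\|z\|+b.\]

Suppose next that $(y^*_{r_i})$ is an $\ell_1^\zeta$-spreading model with constant $\delta$, where $(r_i)\in[L]$. Choose $i_1$ arbitrarily large and $i_{j+1}>r_{i_j}$, and let $N=(r_{i_j})_{j=1}^\infty$. Then $\{i:r_i\in H\}$ is a spread of $F\setminus\{\max F\}$, so it lies in $\Sc_\zeta$. (This device of dropping the first element comes from \cite{AO}.) Now \eqref{key} gives the contradiction
\[\delta(\min N-b)\leqslant\delta\sum_{n\in H}|c_n|\leqslant C.\qedhere\]
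\end{proof}

\subsection{Schreier spaces}

For $\xi<\omega_1$, the space $X_\xi$ is the completion of $c_{00}$ under the norm $\|x\|_\xi=\sup_{E\in\Sc_\xi}\|Ex\|_{\ell_1}$, where $Ex$ is the restriction of $x$ to $E$. We denote its basis by $(e_n)$ and the coordinate functionals by $(e_n^*)$. The following fact is classical \cite{AA,AMT}, and we include the usual averaging proof.

\begin{lemma}\label{basis}
The basis of $X_\xi$ is $(\xi+1)$-weakly null.
\end{lemma}

\begin{proof}
We show by induction on $\xi$ that, for all $(m_i)\in[\nn]$, $k\in\nn$, and $\ee>0$, there exist $F\in\Sc_{\xi+1}$ with $k\leqslant F$ and $u\in\operatorname{co}(e_{m_i}:i\in F)$ with $\|u\|_\xi<\ee$. This gives both weak nullity and the absence of $\ell_1^{\xi+1}$-spreading models.

Fix $n>\max\{k,2/\ee\}$. For $\xi=0$, take the average over $F=\{n,\dots,2n-1\}$.

Let $\xi>0$. For each $p$, there exists $\beta<\xi$ such that every $E\in\Sc_\xi$ with $\min E\leqslant p$ is a union of at most $p$ members of $\Sc_\beta$. Namely, $\beta$ is the predecessor of $\xi$, or $\xi_p+1$ if $\xi$ is a limit. By the inductive hypothesis and (c), we may therefore choose $n\leqslant F_1<\dots<F_n$ in $\Sc_\xi$ and $u_j\in\operatorname{co}(e_{m_i}:i\in F_j)$ such that
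\[\|Eu_j\|_{\ell_1}<1/n\qquad\text{whenever }j>1,\ E\in\Sc_\xi,\text{ and }\min E\leqslant m_{\max F_{j-1}}.\]
Let $F=\bigcup_jF_j\in\Sc_{\xi+1}$ and $u=\frac1n\sum_ju_j$. For $E\in\Sc_\xi$, the first $u_j$ whose support meets $E$ satisfies $\|Eu_j\|_{\ell_1}\leqslant1$, and each later one satisfies $\|Eu_j\|_{\ell_1}<1/n$. Thus $\|u\|_\xi\leqslant2/n<\ee$.
\end{proof}

\begin{proposition}\label{J}
For $0<\xi<\omega_1$, the formal inclusion $J_\xi:X_\xi\to\ell_2$ is bounded, and $J_\xi^{**}$ sends $\xi$-weakly null sequences to norm null sequences.
\end{proposition}

\begin{proof}
For $z\in X_\xi^{**}$, let $\hat z=(z(e_k^*))_{k=1}^\infty$. If $\varnothing\neq E\in\Sc_\xi$, then $\|\sum_{k\in E}a_ke_k^*\|=\max_{k\in E}|a_k|$. Hence $(e_k^*)$ is a $c_0^\xi$-spreading model, and $\|E\hat z\|_{\ell_1}\leqslant\|z\|$.

The largest $\lceil m/2\rceil$ elements of any $m$-element set form a member of $\Sc_1\subset\Sc_\xi$. It follows that $|\{k:|\hat z(k)|>t\}|\leqslant2\|z\|/t$ for $t>0$, and so
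\begin{equation}\label{interp}
\|\hat z\|_{\ell_2}^2=\int_0^{\|\hat z\|_\infty}2t\,|\{k:|\hat z(k)|>t\}|\,dt\leqslant4\|z\|\,\|\hat z\|_\infty.
\end{equation}
Since $\|\hat z\|_\infty\leqslant\|z\|$, the operator $J_\xi$ is bounded. Clearly $J_\xi^{**}z=\hat z$.

Let $(z_n)\subset X_\xi^{**}$ be $\xi$-weakly null. By \eqref{interp}, it suffices to show that $\|\hat z_n\|_\infty\to0$. If not, we may pass to a subsequence and find $k_n$ with $|z_n(e_{k_n}^*)|\geqslant\ee>0$. Since $z_n(e_k^*)\to0$ for each fixed $k$, we may also assume that $k_1<k_2<\cdots$. This contradicts Lemma \ref{pair}, applied to $Y=X_\xi^*$ and $y_n=e_{k_n}^*$.
\end{proof}

\section{Ideals of interest}

\subsection{Basic definitions}

An \emph{operator ideal} $\mathfrak{I}$ contains the identity of the scalar field, is stable under composition with operators on either side, and has linear components $\mathfrak{I}(X,Y)$. It is \emph{closed} if these components are norm closed. It is \emph{injective} if $jA\in\mathfrak{I}$ implies $A\in\mathfrak{I}$ for isometric embeddings $j$, and \emph{surjective} if $Aq\in\mathfrak{I}$ implies $A\in\mathfrak{I}$ for quotient maps $q$. It is \emph{symmetric} if $A\in\mathfrak{I}$ is equivalent to $A^*\in\mathfrak{I}$.

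Since the notions of weak nullity are nested,
\begin{equation}\label{mono}
\MM_{\beta,\alpha}\subset\MM_{\xi,\zeta}\qquad\text{whenever }\xi\leqslant\beta\text{ and }\zeta\leqslant\alpha.
\end{equation}

\subsection{Examples}

The basis of $\ell_2$ is $1$-weakly null, since any $m$ of its terms have a sum of norm $\sqrt m$. In particular, $I_{\ell_2}\notin\MM_{1,1}$.

\begin{corollary}\label{sep}
For $0<\xi<\omega_1$,
\[J_\xi\in\MM_{\xi,\omega_1}\setminus\MM_{\xi+1,1}\qquad\text{and}\qquad J_\xi^*\in\MM_{\omega_1,\xi}\setminus\MM_{1,\xi+1}.\]
\end{corollary}

\begin{proof}
If $(z_n)\subset X_\xi^{**}$ is $\xi$-weakly null and $(y_n^*)\subset\ell_2^*$ is bounded, Proposition \ref{J} gives
\[|z_n(J_\xi^*y_n^*)|\leqslant\|J_\xi^{**}z_n\|\,\|y_n^*\|\to0.\]
This proves the membership of $J_\xi^*$. Taking $z_n\in X_\xi$ proves that of $J_\xi$.

Now let $z_n=e_n$, which is $(\xi+1)$-weakly null in both $X_\xi$ and $X_\xi^{**}$ by Lemma \ref{basis}. Let $(y_n^*)$ be the basis of $\ell_2^*$. Then $y_n^*(J_\xi z_n)=z_n(J_\xi^*y_n^*)=1$, which proves the two exclusions.
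\end{proof}

\subsection{General properties}

\begin{proof}[Proof of Theorem \ref{A}]
Suppose that $(\beta,\alpha)\neq(\xi,\zeta)$. After interchanging the pairs if necessary, either $\beta<\xi$ or $\alpha<\zeta$. By Corollary \ref{sep} and \eqref{mono}, the class $\MM_{\beta,\alpha}\setminus\MM_{\xi,\zeta}$ contains $J_\beta$ in the first case and $J_\alpha^*$ in the second. Hence the classes are distinct.

The condition $y_n^*(Ax_n)\to0$ is linear in $A$. It passes to norm limits because weakly null sequences are bounded, and it holds for the identity of the scalar field. Stability under composition follows from $y_n^*(BARx_n)=(B^*y_n^*)(A(Rx_n))$, since $R$ and $B^*$ preserve $\xi$- and $\zeta$-weak nullity. Thus $\MM_{\xi,\zeta}$ is a closed ideal.

The spaces $\ell_\infty$ and $\ell_1$ have the Dunford-Pettis property. Therefore an isometric embedding $\ell_2\to\ell_\infty$ and a quotient map $\ell_1\to\ell_2$ both lie in $\MM_{\xi,\zeta}$. Since $I_{\ell_2}$ does not, the ideal is neither injective nor surjective.

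Finally, Stegall's space $Z=(\bigoplus_n\ell_2^n)_{\ell_1}$ \cite{St} has the Schur property, so $I_Z\in\MM_{\xi,\zeta}$. The identity of $\ell_2$ factors through $Z^*=(\bigoplus_n\ell_2^n)_{\ell_\infty}$: send a vector to the sequence of its initial truncations, and return by the weak limit along a free ultrafilter. Hence $I_Z^*\notin\MM_{\xi,\zeta}$, and the ideal is not symmetric.
\end{proof}

\section{Space ideals}

\subsection{Hereditary properties}

\begin{proof}[Proof of Theorem \ref{B}]
Statements (ii) and (iii) are equivalent by the definition of a $\xi$-weakly null sequence.

(i)$\Rightarrow$(ii). Suppose that $(x_n)\subset X$ is seminormalized and $\xi$-weakly null, and that no subsequence is a $c_0^\zeta$-spreading model. Let $L$ be given by Theorem \ref{dich}, and let $Y=[x_n:n\in L]$. Then $(x_n)_{n\in L}$ is $\xi$-weakly null in $Y$, its coordinate functionals $(y_n^*)_{n\in L}$ are $\zeta$-weakly null in $Y^*$, and $y_n^*(x_n)=1$. Thus $Y\notin\textsf{M}_{\xi,\zeta}$.

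(ii)$\Rightarrow$(i). Suppose that a closed subspace $Y$ of $X$ does not lie in $\textsf{M}_{\xi,\zeta}$. Then there exist a $\xi$-weakly null sequence $(y_n)\subset Y$ and a $\zeta$-weakly null sequence $(y_n^*)\subset Y^*$ with $\inf_n|y_n^*(y_n)|>0$. The sequence $(y_n)$ is seminormalized, so by (ii) we may pass to a subsequence which is a $c_0^\zeta$-spreading model. This contradicts Lemma \ref{pair}.
\end{proof}

\end{document}
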